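\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\p}{\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Op}{\operatorname{Op}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\numberwithin{equation}{section}

\title{$L^p$-bounds for eigenfunctions of operators with double characteristics via a maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

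\begin{abstract}
We give a short proof of F.~White's sharp $L^p$-bounds, $1 \le p \le \infty$, for low-lying eigenfunctions of non-self-adjoint semiclassical operators with a doubly characteristic point at which the quadratic approximation is elliptic along its singular space. The proof consists in evaluating the equation at one point of phase space, where the modulus of the FBI transform of the eigenfunction, multiplied by a polynomial weight, is largest. It does not use the analyticity of the symbol, so it also extends White's theorem to smooth symbols.
\end{abstract}

\tableofcontents

\section{Introduction and Statement of Results}

The starting point of this paper is the work of White \cite{White} on the $L^p$-norms of eigenfunctions of operators
\begin{align}
	P = \Op^w_h(p_0 + hp_1) \ \ \textrm{on} \ \R^n, \ \ n \ge 1, \ \ 0 < h \le 1,
\end{align}
where $\Op^w_h$ is the semiclassical Weyl quantization,
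\begin{align} \label{Weyl}
	\Op^w_h(a) u(x) = \frac{1}{(2\pi h)^n} \iint e^{\frac{i}{h}(x-y)\cdot \xi} a\left(\frac{x+y}{2}, \xi; h\right) u(y) \, dy \, d\xi.
\end{align}
Write $\langle X \rangle = (1+\abs{X}^2)^{1/2}$. We fix an order function $m \ge 1$ on $\R^{2n}$, so that for some $C, N_0 > 0$,
\begin{align} \label{order}
	m(X+Y) \le C \langle Y \rangle^{N_0} m(X), \ \ X, Y \in \R^{2n}.
\end{align}
The class $S(m)$ consists of the smooth symbols $a(X;h)$ with $\abs{\p_X^\alpha a} \le C_\alpha m$ for every $\alpha$, uniformly in $h$. Our hypotheses on the symbols are the following.
\begin{enumerate}
	\item Both $p_0$ and $p_1$ lie in $S(m)$, and $p_0$ does not depend on $h$.
	\item The origin is doubly characteristic, and $\re p_0$ is positive elsewhere:
	\begin{align} \label{double}
		p_0(0) = 0, \ \ \nabla p_0(0) = 0, \ \ \re p_0(X) > 0 \ \textrm{for} \ X \neq 0.
	\end{align}
	\item For some $C>0$,
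	\begin{align} \label{infinity}
		\re p_0(X) \ge m(X)/C, \ \ \abs{X} \ge C.
	\end{align}
\end{enumerate}
An eigenvalue of size $\mathcal{O}(h)$ can be absorbed into $hp_1$. The study of the corresponding \emph{low-lying eigenfunctions} therefore reduces to that of the equation $Pu = 0$.

Let $q(X) = \frac{1}{2} p_0''(0) X \cdot X$ be the quadratic approximation to $p_0$ at the origin. Here and below the dot product is bilinear. By (\ref{double}) we have $\re q \ge 0$. When $\re q$ is positive definite, $n \ge 2$, and the symbols have quadratic growth, Krupchyk and Uhlmann \cite{KU} proved that $L^2$-normalized solutions of $Pu=0$ are $\mathcal{O}(h^{\frac{n}{2p} - \frac{n}{4}})$ in $L^p$ for $2 \le p \le \infty$. For analytic symbols, White \cite{White} obtained this bound for all $1 \le p \le \infty$ under a weaker condition on $q$, which we now describe.

Set $J(x,\xi) = (\xi, -x)$. The Hamilton matrix of $q$ is $F = \frac{1}{2} J p_0''(0)$, and the \emph{singular space} of $q$, introduced by Hitrik and Pravda-Starov \cite{HP1}, is
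\begin{align}
	S = \left\{ X \in \R^{2n} : (\re F)(\im F)^j X = 0, \ 0 \le j \le 2n-1 \right\}.
\end{align}
The condition is that $q$ be \emph{elliptic along $S$}:
\begin{align} \label{partial}
	q(X) \neq 0 \ \ \textrm{for all} \ X \in S \setminus \{0\}.
\end{align}
Resolvent estimates and eigenvalue asymptotics under (\ref{partial}) are the subject of \cite{HP2} and \cite{HP3}. See \cite{Malkov} for recent work in that direction. We shall prove the following theorem.

\begin{theorem} \label{main}
	Let $p_0, p_1 \in S(m)$, where $p_0$ is independent of $h$ and satisfies (\ref{double}), (\ref{infinity}), and (\ref{partial}). There are $0 < h_0 \le 1$ and $C>0$ such that, whenever $0 < h \le h_0$ and $u \in L^2(\R^n)$ satisfies
	\begin{align} \label{equation}
		Pu = 0 \ \textrm{in} \ \mathcal{S}'(\R^n), \ \ \norm{u}_{L^2(\R^n)} = 1,
	\end{align}
	we have
	\begin{align} \label{bound}
		\norm{u}_{L^p(\R^n)} \le C h^{\frac{n}{2p} - \frac{n}{4}}, \ \ 1 \le p \le \infty.
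	\end{align}
\end{theorem}

The main theorem of \cite{White} is the case in which $p_0$ and $p_1$ extend holomorphically to a tubular neighborhood of $\R^{2n}$ in $\C^{2n}$, with extensions bounded by $Cm(\re Z)$. Such symbols belong to $S(m)$ by Cauchy's inequalities, so Theorem \ref{main} contains that result.

\begin{example}
	Take $P = -h^2 \Delta + V$, where $V \in C^\infty(\R^n;\C)$ and $\abs{\p^\alpha V} \le C_\alpha \langle x \rangle^s$ for some $s \ge 0$ and all $\alpha$. Suppose that $V(0) = 0$, $\nabla V(0) = 0$, $\det V''(0) \neq 0$, that $\re V > 0$ away from $0$, and that $\re V \ge \langle x \rangle^s / C$ near infinity. Any $(x,\xi) \in S$ satisfies $\xi = 0$ and $\re V''(0) x = \im V''(0) x = 0$, so $S = \{0\}$. Theorem \ref{main} applies with $m = \langle \xi \rangle^2 + \langle x \rangle^s$. For analytic $V$ this is Example 2 of \cite{White}.
\end{example}

\begin{remark}
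	The only earlier proof of White's theorem known to us is the original one. It uses a parametrix construction, analytic elliptic regularity, a complex-time eikonal equation, the quantization-multiplication theorem in a moving family of Bargmann spaces, a symplectic normal form for $q$, and a small-time estimate for the evolution of quadratic weights. None of these is needed here. Our tools are Taylor's formula, Plancherel's theorem, and a Gaussian integral, together with the fact that Weyl operators act on $\mathcal{S}$ and $\mathcal{S}'$. In particular, we use no composition calculus, no $L^2$-boundedness theorem, and no G{\aa}rding inequality. On the other hand, the intermediate steps of \cite{White} give exponentially weighted estimates for analytic symbols, which we do not recover.
\end{remark}

Here is the idea of the proof. Let $v$ be the function $u$ rescaled to $h=1$, and let $\T v$ be its FBI transform. It suffices to bound $\T v$ in $L^1(\R^{2n})$ uniformly in $h$. Consider a point $X$ at which
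\begin{align*}
	(R^2 + G)^{N/2} \abs{\T v}
\end{align*}
is maximal, where $G$ is a positive definite quadratic form. At $X$ we know the gradient of $\log\abs{\T v}$. Since $\T v$ is holomorphic up to a Gaussian factor, this is enough to evaluate the equation at $X$ to first order. The result is that a certain deformation of $p_0$ is $\mathcal{O}(h)$ at $h^{1/2}X$, with a constant independent of $N$ once $R$ is large. For a suitable $G$, the same quantity has size at least $Nh/C$ when $\abs{X} > R$. For large $N$ the maximum therefore lies in $\abs{X} \le R$, where the trivial bound $\abs{\T v} \le 1$ is sufficient.

Several ingredients come from earlier work. The first order expansion of an operator on the FBI side goes back to C\'ordoba and Fefferman \cite{CF} and underlies the weighted $L^2$-estimates of Sj\"ostrand \cite{Sjostrand} and Martinez \cite{Martinez}. The decay of its remainder is the familiar almost diagonalization by wave packets, as in \cite{Tataru} and \cite{Grochenig}. Using a weight to gain ellipticity near a doubly characteristic point follows H\'erau, Sj\"ostrand, and Stolk \cite{HSS}, and $G$ is built by the averaging method of \cite{HHS}, \cite{HP2}, and \cite{HP3}. Taking a high power of a weight to dominate lower order terms is standard in radial point estimates, see for instance \cite{Vasy}. Polynomial weights at the scale $h^{1/2}$ appear in \cite{KU}, and the final passage from the $L^1$-norm of the FBI transform to $L^p$-norms is the one in \cite{White}. Our contribution is to replace the weighted $L^2$-estimates by an argument at a single maximum point.

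Section \ref{sec pointwise} turns the equation into a pointwise inequality for $\T v$. Section \ref{sec weight} constructs $G$. Section \ref{sec conclusion} contains the maximum principle and finishes the proof.

\section{A Pointwise Bound on the FBI Transform Side} \label{sec pointwise}

Let $(\cdot,\cdot)$ be the inner product of $L^2(\R^n)$, linear in the first argument. For $X = (x,\xi) \in \R^{2n}$ and $f \in L^2(\R^n)$, set
\begin{align}
	g(t) = \pi^{-n/4} e^{-\abs{t}^2/2}, \ \ \tau_X f(t) = e^{i \xi \cdot t} f(t-x), \ \ \T f(X) = (f, \tau_X g).
\end{align}
The FBI transform $\T f$ is smooth and $\abs{\T f} \le \norm{f}_{L^2}$. It tends to $0$ at infinity, as one sees first for $f \in C_0^\infty$ and then by density. Plancherel's theorem in $\xi$ gives
\begin{align} \label{Parseval}
	(f_1, f_2) = (2\pi)^{-n} \int_{\R^{2n}} \T f_1(Y) \, (\tau_Y g, f_2) \, dY, \ \ f_1, f_2 \in L^2(\R^n).
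\end{align}
Since $\tau_X \tau_Y$ equals $\tau_{X+Y}$ times a constant of modulus one, we also have
\begin{align} \label{translation}
	\abs{\T(\tau_X^* f)(Y)} = \abs{\T f(X+Y)}.
\end{align}

We write $a^w = \Op^w_1(a)$. If $a \in S(\langle X \rangle^k)$ for some $k$, then $a^w$ maps $\mathcal{S}$ to $\mathcal{S}$ and $\mathcal{S}'$ to $\mathcal{S}'$ continuously, and its formal adjoint is $\overline{a}^w$ (see \cite[Chapter 4]{Zworski}). A change of variables in (\ref{Weyl}) shows that $\tau_X^* a^w \tau_X = a(X + \cdot)^w$. Another shows that if $u$ satisfies (\ref{equation}), then
\begin{align} \label{rescaled}
	v(t) := h^{n/4} u(h^{1/2} t)
\end{align}
satisfies $\norm{v}_{L^2} = 1$ and $a^w v = 0$, where $a(X) = (p_0 + hp_1)(h^{1/2}X)$.

\begin{proposition} \label{pointwise}
	There is a measurable function $K \ge 0$ on $\R^{2n}$, independent of $h$ and $u$, with $K(Y) = \mathcal{O}_k(\langle Y \rangle^{-k})$ for every $k$, such that the following holds. Let $0<h \le 1$, let $u$ satisfy (\ref{equation}), and let $v$ be as in (\ref{rescaled}). Suppose that $\T v(X) \neq 0$, and put
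	\begin{align*}
		Z = h^{1/2} X, \ \ \nu = \nabla \log \abs{\T v}(X) \in \R^{2n}.
	\end{align*}
	Then
	\begin{align} \label{pointwise inequality}
		\abs{p_0(Z) + h^{1/2} \nabla p_0(Z) \cdot (I + iJ) \nu} \le h \, m(Z) \int_{\R^{2n}} K(Y) \frac{\abs{\T v(X+Y)}}{\abs{\T v(X)}} \, dY.
	\end{align}
\end{proposition}

\begin{proof}
By Taylor's formula,
\begin{align*}
	a(X+Y) = p_0(Z) + h^{1/2} \ell(Y) + h \, m(Z) r(Y),
\end{align*}
where $\ell(Y) = \nabla p_0(Z) \cdot Y$ and
\begin{align*}
	m(Z) r(Y) = \int_0^1 (1-s) \, p_0''(Z + s h^{1/2} Y) Y \cdot Y \, ds + p_1(Z + h^{1/2} Y; h).
\end{align*}
Because $p_0, p_1 \in S(m)$ and $h \le 1$, the inequality (\ref{order}) gives
\begin{align} \label{remainder}
	\abs{\p^\alpha r(Y)} \le C_\alpha \langle Y \rangle^{N_0 + 2}, \ \ \alpha \in \N^{2n},
\end{align}
with $C_\alpha$ independent of $Z$ and $h$. Let $f = \tau_X^* v$. Then $(f,g) = \T v(X) \neq 0$ and $a(X+\cdot)^w f = 0$. Pairing this equation with $g$, we obtain
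\begin{align} \label{three terms}
	p_0(Z) (f,g) + h^{1/2} (\ell^w f, g) = - h \, m(Z) (f, \overline{r}^w g).
\end{align}

We first compute the linear term. Define $\mu \in \C^n$ by $(f, t_j g) = \mu_j (f,g)$. With $D = -i\p$ we have $D_{t_j} g = i t_j g$, and hence $(f, D_{t_j} g) = -i\mu_j (f,g)$. As $\ell^w = \nabla p_0(Z) \cdot (t, D_t)$, this gives
\begin{align*}
	(\ell^w f, g) = \left[\nabla p_0(Z) \cdot (\mu, -i\mu)\right] (f,g).
\end{align*}
The gradient of $Y \mapsto \tau_Y g$ at $Y=0$ is $(tg, itg)$, so we also have $\nabla \T f(0) / \T f(0) = (\mu, -i\mu)$. Taking real parts and using (\ref{translation}), we find that $\nu = (\re \mu, \im \mu)$. The imaginary part of $(\mu, -i\mu)$ is $(\im \mu, -\re \mu) = J\nu$. Therefore
\begin{align} \label{linear term}
	(\ell^w f, g) = \left[\nabla p_0(Z) \cdot (I+iJ)\nu \right] (f,g).
\end{align}

Next we estimate the remainder. By (\ref{Parseval}) and (\ref{translation}),
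\begin{align} \label{remainder term}
	\abs{(f, \overline{r}^w g)} \le (2\pi)^{-n} \int_{\R^{2n}} \abs{\T v(X+Y)} \abs{(r^w \tau_Y g, g)} \, dY.
\end{align}
Write $Y = (y,\eta)$ and $W = (w,\theta)$. From (\ref{Weyl}) and the identity
\begin{align*}
	(\tau_Y g)(w - s/2) \, g(w + s/2) = \pi^{-n/2} e^{i \eta \cdot (w - s/2)} e^{-\abs{w - y/2}^2 - \abs{s+y}^2/4},
\end{align*}
we get
\begin{align*}
	(r^w \tau_Y g, g) &= (2\pi)^{-n} \int_{\R^{2n}} r(W) \left( \int_{\R^n} e^{i s \cdot \theta} (\tau_Y g)(w - s/2) \, g(w + s/2) \, ds \right) dW \\
	&= \pi^{-n} e^{i y \cdot \eta/2} \int_{\R^{2n}} e^{i JY \cdot W} e^{-\abs{W - Y/2}^2} r(W) \, dW.
\end{align*}
Now $(1-\Delta_W) e^{iJY \cdot W} = \langle Y \rangle^2 e^{iJY \cdot W}$. Repeated integration by parts and (\ref{remainder}) thus yield
\begin{align*}
	\abs{(r^w \tau_Y g, g)} \le C_k \langle Y \rangle^{N_0 + 2 - 2k}, \ \ k \in \N,
\end{align*}
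with $C_k$ independent of $Z$ and $h$. Set $K(Y) = (2\pi)^{-n} \inf_k C_k \langle Y \rangle^{N_0+2-2k}$. Inserting (\ref{linear term}) and (\ref{remainder term}) into (\ref{three terms}) and dividing by $\abs{(f,g)}$ gives (\ref{pointwise inequality}).
\end{proof}

\section{Construction of the Weight} \label{sec weight}

We shall apply Proposition \ref{pointwise} at a point where $\nu = -\epsilon \nabla G(X)$ for some small $\epsilon>0$. The next proposition bounds the left side of (\ref{pointwise inequality}) from below at such a point. This is the only place where (\ref{partial}) is used.

\begin{proposition} \label{weight}
	There exist a positive definite quadratic form $G$ on $\R^{2n}$, with $G(X) \le \abs{X}^2$, and a number $0 < \delta \le 1$ such that
	\begin{align} \label{ellipticity}
		\abs{p_0(Z) - \epsilon \nabla p_0(Z) \cdot (I+iJ) \nabla G(Z)} \ge \delta \epsilon \abs{Z}^2, \ \ \abs{Z} \le \delta, \ \ 0 < \epsilon \le \delta.
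	\end{align}
\end{proposition}

\begin{proof}
Let $A = 2 \im F$, so that $AX = J \nabla \im q(X)$, and define the non-negative quadratic form
\begin{align*}
	G_0(X) = \int_0^1 (1-s) \re q(e^{-sA} X) \, ds.
\end{align*}
An integration by parts gives
\begin{align} \label{average}
	AX \cdot \nabla G_0(X) = -\int_0^1 (1-s) \frac{d}{ds} \re q(e^{-sA}X) \, ds = \re q(X) - \int_0^1 \re q(e^{-sA}X) \, ds.
\end{align}
Since $\re q \ge 0$, the gradient of $\re q$ vanishes wherever $\re q$ does. If the last integral in (\ref{average}) is zero, it follows that $(\re F) e^{-sA} X = 0$ for $0 \le s \le 1$, and differentiating at $s = 0$ shows that $X \in S$. By (\ref{partial}), the compact (possibly empty) set
\begin{align*}
	\Sigma = \{ \omega \in \R^{2n} : \abs{\omega} = 1, \ q(\omega) = 0 \}
\end{align*}
does not meet $S$. Hence (\ref{average}) is strictly negative on $\Sigma$. Adding a small positive multiple of $\abs{X}^2$ to $G_0$ and then multiplying by a small positive constant, we obtain a positive definite form $G \le \abs{X}^2$ with
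\begin{align} \label{escape}
	A\omega \cdot \nabla G(\omega) < 0, \ \ \omega \in \Sigma.
\end{align}

Suppose that (\ref{ellipticity}) fails for this $G$ and every $\delta = 1/k$, say at $(Z_k, \epsilon_k)$. Then $Z_k \neq 0$, $Z_k \to 0$, and $\epsilon_k \to 0^+$. After passing to a subsequence, $Z_k / \abs{Z_k}$ converges to a unit vector $\omega$. We divide the failed inequality by $\epsilon_k \abs{Z_k}^2$ and use $\nabla p_0(Z) = \nabla q(Z) + \mathcal{O}(\abs{Z}^2)$ to get
\begin{align*}
	\frac{p_0(Z_k)}{\epsilon_k \abs{Z_k}^2} \longrightarrow \beta := \nabla q(\omega) \cdot (I+iJ) \nabla G(\omega).
\end{align*}
Since $\re p_0 \ge 0$, we have $\re \beta \ge 0$. Since $\epsilon_k \to 0$, we also have $q(\omega) = \lim p_0(Z_k)/\abs{Z_k}^2 = 0$. Thus $\omega \in \Sigma$ and $\nabla \re q(\omega) = 0$. As $J$ is antisymmetric, (\ref{escape}) now gives
\begin{align*}
	\re \beta = -\nabla \im q(\omega) \cdot J \nabla G(\omega) = A\omega \cdot \nabla G(\omega) < 0,
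\end{align*}
a contradiction.
\end{proof}

\section{The Conclusion of the Proof of Theorem \ref{main}} \label{sec conclusion}

We now combine the two propositions at a maximum point. The weight is truncated so that such a point exists.

\begin{proposition} \label{decay}
	There is $0 < h_0 \le 1$, and for every $N>0$ there is $C_N>0$, such that if $0 < h \le h_0$ and $u$ satisfies (\ref{equation}), then the function $v$ in (\ref{rescaled}) obeys
	\begin{align} \label{decay estimate}
		\abs{\T v(X)} \le C_N \langle X \rangle^{-N}, \ \ X \in \R^{2n}.
	\end{align}
\end{proposition}

\begin{proof}
Take $K$, $G$, and $\delta$ from Propositions \ref{pointwise} and \ref{weight}, and set
\begin{align*}
	B = 1 + \int_{\R^{2n}} K(Y) \, dY, \ \ M = \sup_{\abs{Z} \le 1} m(Z).
\end{align*}
The function $m$ is locally bounded, so $1 \le M < \infty$, and (\ref{double}) and (\ref{infinity}) give $\abs{p_0} \ge m/C$ on $\{\abs{Z} \ge \delta\}$. Since $\abs{\nabla p_0} \le Cm$, we can choose $h_0$ such that
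\begin{align} \label{choice of h}
	\abs{p_0(Z)} > 2 h^{1/2} \abs{\nabla p_0(Z)} + B h \, m(Z), \ \ \abs{Z} \ge \delta, \ \ 0 < h \le h_0.
\end{align}
It is enough to treat $N \ge 4BM/\delta$. Given such an $N$, the rapid decay of $K$ and dominated convergence allow us to fix $R \ge N$ with
\begin{align} \label{choice of R}
	\int_{\R^{2n}} K(Y) \left(1 + \abs{Y}/R \right)^N dY \le B.
\end{align}
Note that $R$ does not depend on $h$ or $u$.

Let $0 < h \le h_0$ and $L > 1/h$, and put
\begin{align*}
	\rho = \left(R^2 + \min(G, L)\right)^{1/2}.
\end{align*}
This function is bounded and $\rho \ge R$. It is also $1$-Lipschitz, because $G^{1/2}$ is a norm dominated by the Euclidean one. The continuous function $\rho^N \abs{\T v}$ tends to $0$ at infinity and is not identically zero, so it attains a positive maximum at some point $X$. We claim that $\abs{X} \le R$.

Let $Z$ and $\nu$ be associated with $X$ as in Proposition \ref{pointwise}. By maximality,
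\begin{align} \label{comparison}
	\frac{\abs{\T v(X+Y)}}{\abs{\T v(X)}} \le \left( \frac{\rho(X)}{\rho(X+Y)} \right)^N \le \left(1 + \abs{Y}/R \right)^N, \ \ Y \in \R^{2n}.
\end{align}
Taking logarithms and letting $Y \to 0$ shows that $\abs{\nu} \le N/R \le 1$. Moreover, (\ref{pointwise inequality}), (\ref{choice of R}), and (\ref{comparison}) give
\begin{align} \label{at the maximum}
	\abs{p_0(Z) + h^{1/2} \nabla p_0(Z) \cdot (I+iJ) \nu} \le B h \, m(Z).
\end{align}
In view of (\ref{choice of h}), this forces $\abs{Z} < \delta$.

It follows that $G(X) \le \abs{X}^2 < 1/h < L$, so $\rho^2 = R^2 + G$ near $X$. The gradient of $\log(\rho^N \abs{\T v})$ vanishes at $X$, which means that
\begin{align*}
	\nu = -\epsilon \nabla G(X), \ \ \textrm{where} \ \ \epsilon = \frac{N}{2(R^2 + G(X))} \le \frac{1}{2N} \le \delta.
\end{align*}
Then $h^{1/2} \nu = -\epsilon \nabla G(Z)$, and comparing (\ref{at the maximum}) with (\ref{ellipticity}) yields $\delta \epsilon \abs{Z}^2 \le BMh$. As $\abs{Z}^2 = h\abs{X}^2$, we obtain
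\begin{align*}
	\abs{X}^2 \le \frac{2BM}{\delta N} \left(R^2 + G(X)\right) \le \frac{1}{2} \left(R^2 + \abs{X}^2\right).
\end{align*}
This proves the claim.

Consequently $\rho(X)^2 \le 2R^2$. Since $\abs{\T v(X)} \le 1$, we conclude that $\rho^N \abs{\T v} \le (2R^2)^{N/2}$ on all of $\R^{2n}$. Letting $L \to \infty$ gives
\begin{align*}
	(R^2 + G)^{N/2} \abs{\T v} \le (2R^2)^{N/2} \ \ \textrm{on} \ \R^{2n},
\end{align*}
and (\ref{decay estimate}) follows because $G$ is positive definite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{decay} with $N = 2n+1$ shows that $\T v$ is bounded in $L^1(\R^{2n})$, uniformly for $0 < h \le h_0$. By (\ref{Parseval}) and Fubini's theorem,
\begin{align} \label{inversion}
	v = (2\pi)^{-n} \int_{\R^{2n}} \T v(X) \, \tau_X g \, dX.
\end{align}
We have $\norm{\tau_X g}_{L^p} = \norm{g}_{L^p} \le \max(\norm{g}_{L^1}, \norm{g}_{L^\infty})$. Minkowski's inequality therefore gives $\norm{v}_{L^p} \le C$, with $C$ independent of $h$, $u$, and $1 \le p \le \infty$. Undoing the scaling (\ref{rescaled}), we arrive at
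\begin{align*}
	\norm{u}_{L^p(\R^n)} = h^{\frac{n}{2p} - \frac{n}{4}} \norm{v}_{L^p(\R^n)} \le C h^{\frac{n}{2p} - \frac{n}{4}},
\end{align*}
which is (\ref{bound}).
\end{proof}

\begin{remark}
	Each Schwartz seminorm of $\tau_X g$ grows at most polynomially in $X$. Thus (\ref{decay estimate}) and (\ref{inversion}) show that $v$ stays in a bounded subset of $\mathcal{S}(\R^n)$ for $0 < h \le h_0$. For positive definite $\re q$, compare \cite[Corollary 1.2]{KU}. Also, the power of $h$ in (\ref{bound}) is attained by every solution of (\ref{equation}). Indeed, if $p'$ is the exponent conjugate to $p$, then $1 \le \norm{u}_{L^p} \norm{u}_{L^{p'}}$, and (\ref{bound}) for $p'$ gives $\norm{u}_{L^p} \ge C^{-1} h^{\frac{n}{2p} - \frac{n}{4}}$.
\end{remark}

\end{document}
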